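\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Art}{\mathrm{Art}}
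\newcommand{\sm}{\mathrm{sm}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ch}{ch}

\title{The lattice conjecture for $(-1)$-connective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a smooth and proper dg-algebra over the complex numbers with $H^i(A)=0$ for $i\ge 2$. We prove Blanc's lattice conjecture for $A$, and show that the resulting rational structure and the noncommutative Hodge filtration belong to a mixed Hodge structure. No geometric realization of $A$ is assumed. The appendix shows that the existence of such a model is an open condition on a family of categories, and that a smooth projective surface has one exactly when $p_g=0$.
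\end{abstract}

\maketitle
\setlength{\parindent}{0em}
\parskip 0.6em

Blanc \cite{Blanc} attaches to every $\bC$-linear stable $\infty$-category $\sC$ a topological K-theory spectrum and a Chern character
\[
\ch : \Ktop(\sC)\otimes\bC \to \HP(\sC).
\]
As in \cite{Khan}, invertibility of this map is called the \emph{lattice property}. The \emph{lattice conjecture} \cite[Conj.~1.7]{Blanc} predicts it whenever $\sC$ is smooth and proper. It would supply the rational structure required by the noncommutative Hodge theory of \cite{KKP}.

Most known cases start from a scheme, a stack or a space; see \cite{Blanc,HLP,Konovalov,ElmantoSosnilo,Khan}, and \cite{BrownSridhar} for a list. For abstract algebras, Konovalov \cite[Thm.~1.1]{Konovalov} proved the lattice property in the proper \emph{connective} case. For smooth dg-algebras that are finite-dimensional at the chain level it follows from \cite{Orlov}. In both situations $\HP$ is spanned by classes of objects. The basic difficulty in going further is to find the topological cycles that account for the rest of $\HP$ when no variety is given. We do this for $(-1)$-connective algebras.

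\begin{thmX}\label{thm:main}
Let $\sC$ be a smooth and proper $\bC$-linear stable $\infty$-category. Suppose that $\sC$ is generated, as a thick subcategory, by an object $G$ with $\Ext^i(G,G)=0$ for all $i\ge2$. Then:
\begin{enumerate}
\item[(i)] $\sC$ has the lattice property.
\item[(ii)] Each $\Ktop_n(\sC)\otimes\bQ$ carries a functorial graded-polarizable mixed Hodge structure. Its Hodge filtration corresponds under $\ch$ to the noncommutative Hodge filtration $\Fil^i\HP_n(\sC)=u^i\,\HN_{n+2i}(\sC)$.
\end{enumerate}
\end{thmX}

Here $\HN$ is negative cyclic homology and $u$ has homological degree $-2$. The hypothesis holds for smooth projective curves, and it survives semiorthogonal gluing (shift one of the two generators). So odd classes and transcendental periods do occur. On the other hand it forces $\HH_n(\sC)=0$ for $n\le-2$, and we do not settle the conjecture for general $\sC$.

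The proof studies $T\mapsto\K(\sC\otimes T)$ as a functor of a commutative algebra $T$. We first approximate it by smooth stacks, in the spirit of the theorem of Bhatt and Lurie that connective K-theory is left Kan extended from smooth algebras \cite[App.~A]{EHKSY}. We then show that its additive differential forms of positive degree are all components of the Chern character, an analogue of the Loday--Quillen--Tsygan theorem. With Deligne's Hodge theory this gives injectivity of $\ch$. For surjectivity we must show that these forms have nonzero periods. This is done modulo a prime, by the method of Deligne--Illusie and Kaledin in the form given by Mathew \cite{Mathew}.

The next result, proved in the appendix, indicates the scope of the hypothesis. Call a generator as in Theorem~\ref{thm:main} \emph{unobstructed}.

\begin{thmX}\label{thm:examples}\leavevmode
\begin{enumerate}
\item[(i)] In a smooth and proper family of categories over an affine $\bC$-scheme of finite type, the closed points whose fibre has an unobstructed generator form a Zariski open set.
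\item[(ii)] For a smooth projective surface $S$, the category $\Perf(S)$ has an unobstructed generator if and only if $H^2(S,\mathscr{O}_S)=0$.
\end{enumerate}
\end{thmX}

\subsection*{Conventions}
We take $\sC$ idempotent complete and write $\sC=\Perf(A)$, with $A$ smooth, proper and $(-1)$-connective. Tensor products and cyclic homology theories are over $\bC$ unless indicated.

Let $\Alg$ be the $\infty$-category of animated commutative $\bC$-algebras almost of finite presentation. Let $\Sm$ be the full subcategory of smooth algebras, and $\Art$ that of algebras whose $\pi_0$ is artinian local. A \emph{presheaf} is a covariant functor from $\Alg$ to spectra. We write $\Hom$ for mapping spectra of presheaves, and $\Hom_{\Sm}$, $\Hom_{\Art}$ for those of their restrictions.

A presheaf $X$ is \emph{finite} if it is built by finitely many shifts and cones from presheaves $\Sigma^\infty_+\Map(T,-)$ with $T$ finitely presented. It is \emph{finite smooth}, resp.\ \emph{finite artinian}, if these $T$ can be taken in $\Sm$, resp.\ $\Art$. We put $H(X)=\Hom(X,H)$ for any presheaf $H$.

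We write $\Omega^p$ for the derived exterior powers of the cotangent complex $L$, and $\Omega^{\ge p}$ for the Hodge filtration on Hodge-completed derived de Rham cohomology. These are \'etale sheaves. Finally,
\[
\K_A(T)=\K(A\otimes T),\qquad \K_A^+=\tau_{\ge1}\K_A,
\]
where $\K$ is nonconnective K-theory.

\section{Smooth approximation}

For a presheaf $E$, let $E^{\sm}$ be the left Kan extension of $E|_{\Sm}$. It is a filtered colimit of finite smooth presheaves.

\begin{lem}\label{lem:stack}
Let $\sY$ be a smooth higher Artin stack over $\bC$ and $E=\Sigma^\infty_+\sY$. Then $E^{\sm}\to E$ is an \'etale-local equivalence.
\end{lem}
\begin{proof}
An \'etale algebra over a smooth algebra is smooth, so restriction to $\Sm$ commutes with sheafification. Thus both restriction and its left adjoint preserve local equivalences. The presheaves satisfying the conclusion are therefore stable under local equivalences, as well as shifts and colimits. They include those represented by smooth affine schemes. A smooth $n$-geometric stack is locally equivalent to the colimit of the \v Cech nerve of an atlas, whose terms are disjoint unions of smooth $(n-1)$-geometric stacks. Conclude by induction on $n$, and pass to filtered unions of open substacks.
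\end{proof}

\begin{thm}\label{thm:smooth}
After \'etale sheafification, the map $\K_A^+\to\K_A$ factors through $\K_A^{\sm}\to\K_A$.
\end{thm}
\begin{proof}
Let $T\in\Alg$ and $R=A\otimes T$, a $(-1)$-connective ring. Let $\sD\subseteq\Perf(R)$ be the smallest stable subcategory containing $R$. Let $\sD_{\ge n}$, resp.\ $\sD_{\le n}$, consist of the iterated extensions of objects $R[i]$ with $i\ge n$, resp.\ $i\le n$. Then
\begin{equation}\label{eq:ext}
\Ext^i(P,Q)=0\qquad(P\in\sD_{\le0},\ Q\in\sD_{\ge0},\ i\ge2).
\end{equation}
In particular, an extension with subobject in $\sD_{\ge1}$ and quotient in $\sD_{\le0}$ splits. So the cells of any $D\in\sD$ can be reordered to give an exact triangle $P\to D\to Q$ with $P\in\sD_{\le0}$ and $Q\in\sD_{\ge1}$. Moreover $\sD_{\ge0}$ is closed under extensions and finite colimits, $\sD_{\le0}$ is closed under extensions and finite limits, and each object lies in some $\sD_{\ge-n}\cap\sD_{\le n}$.

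These are the axioms of a bounded heart structure. Saunier's theorem of the heart \cite{Saunier} then says that the exact $\infty$-category $\sE_T=\sD_{\ge0}\cap\sD_{\le0}$ has the same connective K-theory as $\sD$. By cofinality,
\[
\K_A^+(T)\simeq\tau_{\ge1}\K^{\mathrm{cn}}(\sE_T),
\]
naturally in $T$.

The objects of $\sE$ need not form an open substack of the moduli of objects, so we enlarge them diagram by diagram. For $\mathbf n=(n_1,\dots,n_m)$, let $S_{\mathbf n}$ denote the corresponding term of the iterated Waldhausen construction. The category $S_{\mathbf n}\Perf(A)$ is smooth and proper. By \cite[Thm.~3.6, Cor.~3.17]{TV}, the functor $T\mapsto(S_{\mathbf n}\Perf(A\otimes T))^{\simeq}$ is a derived Artin stack locally of finite presentation, with tangent complex $\RHom(D,D)[1]$ at a diagram $D$.

Let $\sU_{\mathbf n}$ be the locus where $\RHom(P,Q)$ is $(-1)$-connective for every pair of entries $P,Q$ of $D$. These are finitely many perfect complexes, so $\sU_{\mathbf n}$ is open. The complex $\RHom(D,D)$ is an iterated extension of mapping complexes between the graded pieces of $D$, which are among its entries. Hence the tangent complex of $\sU_{\mathbf n}$ is connective, and $\sU_{\mathbf n}$ is smooth.

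The face, degeneracy and suspension maps only delete entries, repeat them, or insert zeros. Thus the $\sU_{\mathbf n}$ form a subprespectrum of the K-theory prespectrum. By \eqref{eq:ext} it contains that of $\sE$. Setting
\[
U=\varinjlim_m\Sigma^{\infty-m}|\sU_{\bullet,\dots,\bullet}|
\]
with $m$ simplicial directions, we obtain a factorization
\[
\K_A^+\to\K^{\mathrm{cn}}(\sE)\to U\to\K_A.
\]
By Lemma~\ref{lem:stack}, $U^{\sm}\to U$ is a local equivalence. The map $U^{\sm}\to\K_A^{\sm}$ now gives the claim.
\end{proof}

\begin{cor}\label{cor:smooth}\leavevmode
\begin{enumerate}
\item[(i)] Let $H$ be an \'etale sheaf and $\omega:\K_A|_{\Sm}\to H|_{\Sm}$ a map. The restriction of $\omega$ to $\K_A^+|_{\Sm}$ extends to a map $\K_A^+\to H$ on $\Alg$.
\item[(ii)] For any map $X_0\to\K_A^+$ with $X_0$ finite artinian, the composite $X_0\to\K_A$ factors through a finite smooth presheaf.
\end{enumerate}
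\end{cor}
\begin{proof}
For (i), $\omega$ is adjoint to a map $\K_A^{\sm}\to H$, which factors through the sheafification. For (ii), \'etale covers of objects of $\Art$ split, so sheafification does not change values on $\Art$. Thus $X_0\to\K_A$ lifts to $\K_A^{\sm}$, and $X_0$ is compact.
\end{proof}

\section{Differential forms on K-theory}

Let $V=\HH(A)$, a perfect complex with dual $\HH(A^{\op})$, and put $V_m=\pi_mV$. By Kaledin's degeneration theorem \cite{Kaledin,Mathew} the circle action on $V$ is trivial. Fix a trivialization, so that $\HN(A\otimes T)\simeq V\otimes\HN(T)$. The Hochschild--Kostant--Rosenberg projection $\varepsilon_p:\HH(T)\to\Omega^p_T[p]$ lifts naturally to a map $\HN(T)\to\Omega_T^{\ge p}[2p]$. Contracting the algebraic Chern character with $\alpha\in V_m^\vee$ therefore gives
\[
\ch_p(\alpha):\K_A\to\Omega^{\ge p}[2p+m].
\]
We write $\overline{\ch}_p(\alpha)$ for its projection to $\Omega^p[p+m]$.

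\begin{thm}\label{thm:forms}
For every $p\ge1$, the map
\[
\overline{\ch}_p:V^\vee\to\Hom(\K_A^+,\Omega^p[p])
\]
is invertible. Its composite with restriction to $\Hom_{\Art}(\K_A^+,\Omega^p[p])$ is injective on homotopy groups.
\end{thm}

We need two lemmas. Call a presheaf $E$ \emph{rigid} if $E(T\oplus M[3])\to E(T)$ is a rational equivalence for every $T\in\Alg$ and every connective almost perfect $T$-module $M$.

\begin{lem}\label{lem:rigid}
If $E$ is rigid and $p\ge1$, then $\Hom(E,\Omega^p)$ and $\Hom_{\Art}(E,\Omega^p)$ vanish.
\end{lem}
\begin{proof}
Since $\Omega^p$ is a retract of $L^{\otimes p}$, we may use the latter. On the $\infty$-category of pairs $(T,M)$ as above, set
\[
E_1(T,M)=E(T\oplus M),\qquad H(T,M)=M\otimes_TL_T^{\otimes(p-1)}.
\]
The functor $(T,M)\mapsto T\oplus M$ has left adjoint $T\mapsto(T,L_T)$. Hence $\Hom(E,L^{\otimes p})\simeq\Hom(E_1,H)$.

For any functor $N$ on pairs, let $N'(T,M)$ be the cofibre of $N(T,0)\to N(T,M[3])$, shifted by $[-3]$. The suspension squares of $M$ give a map $N\to N'$, natural in $N$. This map is invertible for $N=H$, whereas $E_1'$ is rationally zero. Every map from $E_1$ to a shift of $H$ thus factors through $E_1'$, and is null. The same proof applies with $T$ restricted to $\Art$.
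\end{proof}

The second lemma is a multilinear form of the vanishing of higher self-extensions of the additive group in characteristic zero (cf.\ \cite{Breen}). It lets us pass from $\bQ$-linear to $\bC$-linear tensor products. Fix $p$, and let $W^n$ be the space of $p$-forms on $\bA^{n+1}$ that have degree one in each of the variables $x_0,\dots,x_n$:
\[
W^n=x_0\cdots x_n\cdot\Lambda^p\langle d\log x_0,\dots,d\log x_n\rangle.
\]
For $T\in\Art$, write $\mathfrak m_T$ for the fibre of $T\to\bC$.

\begin{lem}\label{lem:multi}
Let $N_0,\dots,N_n$ be complexes of $\bC$-vector spaces. Substitution in forms gives an isomorphism
\[
\Hom_{\bC}(N_0\otimes\cdots\otimes N_n,W^n)\simeq
\Hom\bigl(T\mapsto(N_0\otimes T)\otimes_{\bQ}\cdots\otimes_{\bQ}(N_n\otimes T),\ \Omega^p\bigr).
\]
The same holds for $\Hom_{\Art}$, with $\mathfrak m_T$ in place of $T$.
\end{lem}
\begin{proof}
The map is defined by the evident formula on polynomial algebras, and in general by left Kan extension. Both sides take colimits in each $N_i$ to limits, so we may assume $N_i=\bC$.

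As $T$ is a connective rational spectrum, it is the colimit over $m$ of $\widetilde{\bQ}[B^m\bA^1(T)][-m]$. Here $B^m$ is the iterated bar construction and $\widetilde{\bQ}[-]$ denotes reduced chains. Insert the $m$th term in each of the $n+1$ factors. By the Yoneda lemma, maps to $\Omega^p$ are then computed from the functor of vector spaces
\[
(M_0,\dots,M_n)\mapsto\Omega^p_{\Sym(M_0\oplus\cdots\oplus M_n)}.
\]
One reduces it in each variable, evaluates on cosimplicial models of $\bC[-m]$, and shifts by $m(n+1)$.

The reduced functor is the sum of its homogeneous parts of multidegree $(d_0,\dots,d_n)$, with all $d_i\ge1$. In characteristic zero, such a part is a retract of a sum of copies of $\bigotimes_iM_i^{\otimes d_i}$. It therefore contributes only in cohomological degree $m\sum_i(d_i-1)$. In the limit over $m$ only multidegree $(1,\dots,1)$ remains, and it gives $W^n$.

On $\Art$ we have $\Omega^\infty\mathfrak m_T=\varinjlim_r\Map(\bC[x]/x^r,T)$. The limit over $r$ of $\Omega^p$ on $\bC[x_1,\dots,x_s]/(x_1^r,\dots,x_s^r)$ is the module of formal $p$-forms, since the conormal terms are pro-zero. So the same argument applies, with a product over multidegrees in place of the sum.
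\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Write $\HH_A(T)=\HH(A\otimes T/\bQ)$, and likewise $\HC_A$ and $\HN_A$. We claim that each of the maps
\begin{equation}\label{eq:zigzag}
\K_A^+\to\K_A\to\HN_A\leftarrow\HC_A[1]
\end{equation}
has rigid fibre.

By Goodwillie's theorems \cite{Goodwillie1,Goodwillie2}, $\HP(-/\bQ)$ and the fibre of $\K(-)_{\bQ}\to\HN(-/\bQ)$, precomposed with $-\otimes\bQ$, are truncating localizing invariants. By \cite[Thm.~C]{Levy}, a truncating invariant inverts every $1$-connective map $R'\to R$ of $(-1)$-connective rings for which $\pi_{-1}R'$ is finitely generated over $\pi_0R'$. This applies to $R'=A\otimes(T\oplus M[3])$ and $R=A\otimes T$, because $A$ is proper. The claim follows for the last two maps. The bar complex shows that the relative Hochschild homology of $R'\to R$ is $2$-connective. Hence the relative K-theory is rationally $3$-connective, which proves the claim for the first map.

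By Lemma~\ref{lem:rigid}, we may now replace $\K_A^+$ by $\HC_A[1]$, on both $\Alg$ and $\Art$. This replaces $\overline{\ch}_p(\alpha)$ by the composite of $\alpha\otimes\varepsilon_p$ with Connes' map $\HC_A[1]\to\HH_A$.

Apply Lemma~\ref{lem:multi} to the terms of the cyclic bar construction. On polynomial algebras the map of that lemma commutes strictly with the cyclic operators. We get a circle-equivariant isomorphism
\[
\Hom(\HH_A,\Omega^p)\simeq\operatorname{Tot}\Hom_{\bC}(A^{\otimes(\bullet+1)},W^\bullet)\simeq V^\vee\otimes W,
\qquad W=\operatorname{Tot}W^\bullet.
\]
Now $W^\bullet$ is the $p$th exterior power of the cosimplicial vector space of cochains on the simplicial circle. Therefore
\[
W\simeq\Lambda^p(\bC\oplus\bC[-1])\simeq\bC[-p]\oplus\bC[1-p].
\]
Taking $A=\bC$, we see two nonzero classes in these degrees: $\varepsilon_p$, and its composite $d\circ\varepsilon_{p-1}$ with Connes' operator. So $W$ is the free module on $\varepsilon_p$ over the chains on $S^1$. It follows that $\alpha\mapsto\alpha\otimes\varepsilon_p$, followed by the transfer, identifies a shift of $V^\vee$ with
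\[
(V^\vee\otimes W)^{hS^1}\simeq\Hom(\HC_A,\Omega^p).
\]
This is the first assertion.

Freeness also shows that $\Hom(\HC_A,\Omega^p)\to\Hom(\HH_A,\Omega^p)$ is injective on homotopy groups. For $T\in\Art$, let $Z(T)$ be the colimit of the semisimplicial Hochschild complex over $\bQ$ of the nonunital algebra $A\otimes\mathfrak m_T$. The composite
\[
\Hom(\HH_A,\Omega^p)\to\Hom_{\Art}(\HH_A,\Omega^p)\to\Hom_{\Art}(Z,\Omega^p)
\]
is invertible, by the two parts of Lemma~\ref{lem:multi}. The second assertion follows.
\end{proof}

\begin{cor}\label{cor:forms}
For $p\ge1$, every map $\K_A^+\to\Omega^{\ge p}[n]$ is homotopic to a finite sum $\sum_{q\ge p}\ch_q(\alpha_q)$ with $\alpha_q\in V_{n-2q}^\vee$.
\end{cor}
\begin{proof}
By the theorem, we can subtract such terms successively to lift the map to $\Omega^{\ge q}[n]$ for any $q$. The spectrum $\Hom(\K_A^+,\Omega^{\ge q}[n])$ has a complete filtration with graded pieces $V^\vee[n-2r]$, $r\ge q$. Its $\pi_0$ thus vanishes for $q\gg0$.
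\end{proof}

\section{Reduction modulo a prime}

Let $X$ be a finite presheaf. Through the algebraic Chern character, a map $\xi:X\to\K_A$ determines a circle-equivariant map
\[
t:\HH(A^{\op})=V^\vee\to\HH(X).
\]
The following statement holds for every smooth and proper $A$.

\begin{thm}\label{thm:periods}
Let $X_0\to X\xrightarrow{\xi}\K_A$ be maps with $X_0$ finite artinian and $X$ finite smooth. If $\HH_*(A^{\op})\to\HH_*(X_0)$ is injective, then so is $\HP_*(A^{\op})\to\HP_*(X)$.
\end{thm}

We use three facts about a perfect field $k$ of characteristic $\ell>0$. Recall that $\pi_*\THH(k)=k[\sigma]$ with $\sigma$ of degree $2$, and that $\THH(-)/\sigma=\HH(-/k)$.
\begin{enumerate}
\item[(a)] For a $\THH(k)$-module $N$ with compatible circle action, there is a natural isomorphism $N^{tC_\ell}\simeq(N/\sigma)^{tS^1}$ \cite[Prop.~2.13]{Mathew}.
\item[(b)] The Frobenius $\THH(-)[1/\sigma]\to\THH(-)^{tC_\ell}$ is invertible on smooth and proper dg-algebras over $k$ \cite[Prop.~2.15]{Mathew}, and on smooth commutative $k$-algebras \cite[Cor.~8.18]{BMS}.
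\item[(c)] The map of $\mathbf E_\infty$-rings $\THH(W_2(k))\to\tau_{\le2\ell-2}\THH(k)$ factors through $k$ \cite[Prop.~3.6]{Mathew}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
By \cite{Toen}, $A$ descends to a smooth and proper dg-algebra over a finitely generated subring $R\subset\bC$. The presheaves $X_0$, $X$ and the map between them are finite data, and K-theory commutes with filtered colimits. So they and $\xi$ descend as well, after enlarging $R$. We arrange that the algebras occurring in $X$ are smooth over $R$, and that those occurring in $X_0$ have $\pi_0$ finite over $R$. There is then an integer $a$ such that, after base change to any field, the Hochschild homologies of $A^{\op}$ and $X$ lie in degrees $[-a,a]$. For both we have $\HP_n\simeq\HC_{n-2}$ when $n>a+1$.

Suppose that $t$ kills a nonzero $y\in\HP_n(A^{\op})$. By periodicity we may take $n>a+1$. Cyclic homology commutes with base change and filtered colimits. After enlarging $R$, the class $y$ therefore comes from a class in $\HC_{n-2}(A_R^{\op}/R)$ which dies in $\HC_{n-2}(X_R/R)$.

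The complexes $\HH(A_R^{\op}/R)$, $\HC(A_R^{\op}/R)$ and $\HH(X_{0,R}/R)$ are bounded below with finitely generated homotopy groups. Localize $R$ so that it is smooth over $\bZ$. By generic freeness we may also assume that, for each residue field $k$, the class $y_k$ is nonzero and $\HH_*(A_k^{\op}/k)$ injects into $\HH_*(X_{0,k}/k)$. It then injects into $\HH_*(X_k/k)$. Choose a finite residue field $k$ of characteristic $\ell>a$.

We claim that $N=\THH(X_k)$ has no $\sigma$-torsion in its homotopy groups. Since $R\to k$ lifts to $W_2(k)$, the module $N$ is extended from $\THH(W_2(k))$. By (c), $N/\sigma^\ell$ is extended from $k$, so it is a sum of shifts of $\THH(k)/\sigma^\ell$. In particular $\pi_*(N/\sigma^\ell)\to\pi_*(N/\sigma)$ is surjective.

Let $x\in\pi_mN$ be nonzero with $\sigma x=0$. It is the boundary of a nonzero class in $\pi_{m+3}(N/\sigma)$, so $m\le a-3$. That class lifts to $N/\sigma^\ell$, so $x=\sigma^{\ell-1}x'$ with $x'$ of degree $m-2\ell+2<-a$. But $N$ is bounded below and $N/\sigma$ is $(-a)$-connective, so $N$ is $(-a)$-connective. Hence $x'=0$, which proves the claim.

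The cyclotomic $\THH(k)$-module $\THH(A_k)$ is dualizable, with dual $\THH(A_k^{\op})$. The cyclotomic trace of $\xi_k$ thus gives a map of cyclotomic $\THH(k)$-modules
\[
\tilde t:\THH(A_k^{\op})\to N
\]
which reduces to $t_k$ modulo $\sigma$. Since $t_k$ is injective on homotopy groups, any element in the kernel of $\tilde t$ has the form $\sigma z$. By the claim, $z$ is again in the kernel. The source is bounded below, so $\tilde t$ is injective on homotopy groups, and so is $\tilde t[1/\sigma]$.

By (a) and (b), which pass to the finite limit defining $N$, the map $\tilde t[1/\sigma]$ is identified with $\HP(A_k^{\op}/k)\to\HP(X_k/k)$. This map kills $y_k\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $|E|$ be the topological realization of $E|_{\Sm}$. This functor preserves colimits and sends the presheaf represented by $T\in\Sm$ to $\Sigma^\infty_+(\Spec T)(\bC)$. By \cite[Thm.~3.18]{Blanc} we have $\Ktop(A)=|\K_A|[\beta^{-1}]$, where $\beta$ is the Bott element.

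Grothendieck's comparison theorem identifies $\pi_0\Hom_{\Sm}(E,\Omega^{\ge0}[n])$ with $\Hom(\pi_n|E|,\bC)$. Blanc's Chern character is constructed from the algebraic one by this comparison and the K\"unneth formula \cite[\S4.4]{Blanc}. Explicitly, write
\begin{equation}\label{eq:hp}
\HP_n(A)=\bigoplus_qV_{n-2q}\,u^{-q},\qquad
\Fil^i\HP_n(A)=\bigoplus_{q\le-i}V_{n-2q}\,u^{-q}.
\end{equation}
For $x\in\pi_n|\K_A|$ and $\alpha\in V_{n-2q}^\vee$, the value of $\alpha$ on the $q$th component of $\ch(x)$ is the period $\langle\ch_q(\alpha),x\rangle$, up to a nonzero normalizing constant.

The class $\beta$ is realized by a map $\Sigma^\infty(S^1\wedge\Gm)\to\tau_{\ge0}\K_{\bC}$ whose source is objectwise $1$-connective. So $\beta$ acts nilpotently on the realization of any $\tau_{\ge0}\K_{\bC}$-module concentrated in a finite range of degrees. Since $\tau_{\le0}\K_A$ is a filtered colimit of such modules,
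\begin{equation}\label{eq:bott}
|\K_A^+|[\beta^{-1}]\simeq\Ktop(A).
\end{equation}

\subsection*{Surjectivity}
Each object of $\Art$ is a filtered colimit of finitely presented objects of $\Art$, and $\K_A^+$ preserves filtered colimits. So $\K_A^+|_{\Art}$ is a filtered colimit of finite artinian presheaves $X_\lambda$. The homotopy groups of $\Omega^1(X_\lambda)$ are finite-dimensional, whence
\[
\pi_*\Hom_{\Art}(\K_A^+,\Omega^1)=\varprojlim_\lambda\pi_*\Omega^1(X_\lambda).
\]
By Theorem~\ref{thm:forms}, and since $V$ is perfect, there is a finite artinian $X_0\to\K_A^+$ for which $V^\vee\to\Omega^1(X_0)[1]$ is injective on homotopy groups. Then $\HH_*(A^{\op})\to\HH_*(X_0)$ is injective as well.

By Corollary~\ref{cor:smooth}(ii), $X_0\to\K_A$ factors through a finite smooth $X$. By Theorem~\ref{thm:periods}, $\HP_*(A^{\op})\to\HP_*(X)$ is injective. Its transpose over $\bC[u^{\pm1}]$ is the map
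\[
\pi_*|X|\otimes_{\bZ}\bC[u^{\pm1}]\to\HP_*(A)
\]
induced by $\ch$, which is therefore surjective. Since $\ch(\beta)$ is a nonzero multiple of $u^{-1}$, the map $\Ktop_*(A)\otimes\bC\to\HP_*(A)$ is surjective.

\subsection*{Injectivity}
Rationally, a finite smooth presheaf $X$ is a bounded complex of smooth affine varieties, with differentials given by $\bQ$-linear combinations of morphisms. Its cohomology has a functorial graded-polarizable mixed Hodge structure, compatible with products (\cite[\S8]{Deligne}, \cite[\S4]{Beilinson}). The Hodge filtration is
\[
F^pH^n(X,\bC)=H^n\bigl(\Omega^{\ge p}_{\log}(X)\bigr).
\]
Here $\Omega^{\ge p}_{\log}$ is the functor on $\Sm$ sending $T$ to the colimit of $R\Gamma(\overline Y,\Omega^{\ge p}(\log D))$ over normal crossings compactifications $(\overline Y,D)$ of $\Spec T$. It maps naturally to $\Omega^{\ge p}$.

Write $\K_A^{\sm}=\varinjlim X_\mu$ with $X_\mu$ finite smooth. Then $H_n:=\pi_n|\K_A|\otimes\bQ$ is an ind-object in mixed Hodge structures. Multiplication by $\beta$ is induced by a map of presheaves $(S^1\wedge\Gm)\wedge\K_A\to\K_A$, so it is a morphism $H_n(1)\to H_{n+2}$. Hence
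\[
\Ktop_n(A)\otimes\bQ=\varinjlim_jH_{n+2j}(-j)
\]
is an ind-object in graded-polarizable mixed Hodge structures, functorially in $\sC$. We claim that
\begin{equation}\label{eq:filtration}
\ch^{-1}\bigl(\Fil^i\HP_n(A)\bigr)\subseteq F^i\bigl(\Ktop_n(A)\otimes\bC\bigr)
\qquad\text{for all } i,n.
\end{equation}

Let $z$ belong to the left side. By \eqref{eq:bott}, for some $j\ge i$ the class $\beta^jz$ comes from some $y\in\pi_m|\K_A^+|\otimes\bC$, where $m=n+2j$. Let $x$ be the image of $y$ in $H_m\otimes\bC$, and put $p=j-i+1\ge1$. By \eqref{eq:hp}, the components of $\ch(x)$ with $q\ge p$ vanish. We must show that $x\in F^{1-p}(H_m\otimes\bC)$.

A linear functional on $H_m\otimes\bC$ that kills $F^{1-p}$ is an element of
\[
\varprojlim_\mu F^pH^m(X_\mu,\bC)=\pi_0\Hom_{\Sm}(\K_A,\Omega^{\ge p}_{\log}[m]).
\]
There are no higher limits here, as all the groups are finite-dimensional. The functional is thus represented by a map $\omega:\K_A|_{\Sm}\to\Omega^{\ge p}[m]$. By Corollary~\ref{cor:smooth}(i), its restriction to $\K_A^+$ extends to $\Alg$. By Corollary~\ref{cor:forms}, that restriction has the form $\sum_{q\ge p}\ch_q(\alpha_q)$. Therefore
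\[
\langle\omega,x\rangle=\sum_{q\ge p}\langle\ch_q(\alpha_q),y\rangle=0.
\]
This proves \eqref{eq:filtration}.

In particular the kernel of $\ch$ lies in every $F^i$. Each class lies in a finite-dimensional mixed Hodge substructure, so $\bigcap_iF^i=0$. Thus $\ch$ is injective, and (i) is proved.

\subsection*{The Hodge filtration}
By (i), $\Ktop_n(A)\otimes\bQ$ is finite-dimensional, so it is a mixed Hodge structure. Identify its complexification with $\HP_n(A)$. Then \eqref{eq:filtration} reads $\Fil^i\subseteq F^i$. The same holds for $A^{\op}$, which is also $(-1)$-connective.

The evaluation functor $\Perf(A)\otimes\Perf(A^{\op})\to\Perf(\bC)$ gives a map of presheaves $\K_A\wedge\K_{A^{\op}}\to\K_{\bC}$. This induces a morphism of mixed Hodge structures
\[
\Ktop_n(A)_{\bQ}\otimes_{\bQ}\Ktop_{-n}(A^{\op})_{\bQ}\to\Ktop_0(\bC)_{\bQ}=\bQ(0).
\]
By multiplicativity of the Chern character, its complexification is the evaluation pairing on $\HP$. That pairing is already perfect on $\HH$, so $\Fil^i$ and $\Fil^{1-i}$ are exact annihilators of each other. Now $F^i$ annihilates $F^{1-i}\supseteq\Fil^{1-i}$. Hence $F^i\subseteq\Fil^i$, which proves (ii). \qed

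\appendix
\section{Unobstructed generators}

\subsection{Proof of Theorem~\ref{thm:examples}(i)}
Let $P$ be a generator of the family, and let $s$ be a closed point whose fibre has an unobstructed generator $G$. Replace $P$ by $P\oplus P[1]$. Then $P_s$ has class zero in $\K_0$, so it lies in the dense stable subcategory generated by $G$ \cite[Thm.~2.1]{Thomason}. As in the proof of Theorem~\ref{thm:smooth}, $P_s$ has a finite increasing filtration with graded pieces $E_i[i]$, where $\Ext^{\ge2}(E_i,E_j)=0$ for all $i,j$.

Consider the forgetful map from the moduli stack of filtered objects of the family to that of objects. Its relative tangent complex at this filtration is an iterated extension of the complexes $\RHom(E_i[i],E_j[j])$ with $i<j$. These are connective, so the map is smooth there. The filtration of $P_s$ thus extends to one of $P$ over an \'etale neighbourhood of $s$. The sum of the extended objects $E_i$ generates each fibre. It is unobstructed near $s$ by semicontinuity. \qed

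\subsection{Proof of Theorem~\ref{thm:examples}(ii)}
The bar complex shows that the Hochschild homology of a $(-1)$-connective algebra is $(-1)$-connective. Since $\HH_{-2}(S)=H^2(S,\mathscr O_S)$, the condition is necessary.

For the converse we kill obstructions by elementary modifications, a device familiar from the moduli theory of sheaves and from \cite{deJong}. Let $E$ be a vector bundle generating $\Perf(S)$. Given $x\in S$ and a hyperplane $H\subset E(x)$, say that $\phi\in\Hom(E,E\otimes\omega_S)$ \emph{respects} $(x,H)$ if $\phi(x)$ carries $H$ into $H\otimes\omega_S(x)$. If $\phi$ respects all such pairs with $x$ in a dense open set, it is the identity times a global $2$-form, hence zero.

As $\Hom(E,E\otimes\omega_S)$ is finite-dimensional, we can choose disjoint finite sets $\Sigma_1,\Sigma_2\subset S$ and hyperplanes $H_x$ with the following property: for $i=1,2$, no nonzero $\phi$ respects $(x,H_x)$ for all $x\in\Sigma_i$. Put $\Sigma=\Sigma_1\cup\Sigma_2$ and
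\[
E'=\ker\Bigl(E\to\bigoplus_{x\in\Sigma}E(x)/H_x\Bigr).
\]
For each $x\in\Sigma$ choose a subsheaf $E^x\subset E'$ with quotient $\mathscr O_x$. Let $G=E'\oplus\bigoplus_{x\in\Sigma}E^x$. The thick subcategory generated by $G$ contains these $\mathscr O_x$, hence $E$. So $G$ is a generator.

Let $P$ and $Q$ be among the sheaves $E'$, $E^x$. A map $P\to Q\otimes\omega_S$ extends to double duals, giving a map $\phi:E\to E\otimes\omega_S$ with $\phi(P)\subseteq E'\otimes\omega_S$. Since $P$ agrees with $E'$ away from at most one point, $\phi$ respects all the pairs in $\Sigma_1$ or all those in $\Sigma_2$. Hence $\phi=0$. By Serre duality $\Ext^2(G,G)=0$, and the higher groups vanish because $S$ is a surface. \qed

\end{document}
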